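\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qb}{\overline{\Q}_p}
\newcommand{\Zb}{\overline{\Z}_p}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\gen}[1]{\langle{#1}\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem-a}{Theorem A}
\newtheorem*{theorem-b}{Theorem B}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}

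\begin{document}

\title[Slopes of automorphic forms over function fields]
{On slopes of automorphic forms with wild nebentypus over function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $G$ be a split semisimple group over a global function field of characteristic $p$. We consider the $p$-adic valuations of the eigenvalues of the $U$-operators on cusp forms whose nebentypus at one place is regular of depth $n$. For modular forms over $\Q$ the corresponding valuations become uniformly distributed as the conductor grows. We prove that over a function field they instead concentrate at one point, the half sum of the positive roots. For forms over $\F_q(t)$ which are Steinberg at infinity and unramified outside $0$ and $\infty$ we determine all the valuations, in every rank, characteristic and depth. They are given by sums of digits in base $p$.
\end{abstract}

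\maketitle

\tableofcontents

\section{Introduction}

Fix a prime $p$ and a power $q=p^a$. Put $k=\F_q$, $O=k[[t]]$ and $F=k((t))$. Let $G$ be a split connected reductive group over $\F_p$ which is not a torus. Choose a split maximal torus $T$ and a Borel subgroup $TN$. We write $\Phi^+$ for the set of positive roots, $d$ for its cardinality and $\rho$ for its half sum. Let $T_j$ be the kernel of $T(O)\to T(O/t^j)$. All characters and automorphic forms take values in $\Qb$, and the valuations $v_p$ and $v_q$ of this field satisfy $v_p(p)=v_q(q)=1$.

Let $n\geq 1$. A character $\chi:T_1/T_{n+1}\to\Qb^*$ is called \emph{regular of depth $n$} if $\chi\circ\alpha^\vee$ is non-trivial on $1+t^nO$ for every root $\alpha$. For $G=\GL_2$ and $\chi=(\chi_1,\chi_2)$ this says that $\chi_1/\chi_2$ is primitive modulo $t^{n+1}$. Let $J\subset G(O)$ consist of the elements which are congruent modulo $t^{n+1}$ to an element of $T_1N(O)$, and view $\chi$ as a character of $J$. If $V$ is a space of automorphic forms on which $G(F)$ acts by right translation, its subspace of forms with nebentypus $\chi$ is
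\begin{align*}
V(\chi)=\{\varphi\in V:\ g\varphi=\chi(g)\varphi\textrm{ for all }g\in J\}.
\end{align*}
For a dominant cocharacter $\mu$ put $t^\mu=\mu(t)$ and
\begin{align*}
U_\mu=\sum_{u\in N(O)/t^\mu N(O)t^{-\mu}}u\,t^\mu .
\end{align*}
One has $U_\mu U_{\mu'}=U_{\mu+\mu'}$, and these operators act injectively on $V(\chi)$ (Lemma \ref{factor}). Suppose that $V(\chi)$ has finite dimension, and bring the $U_\mu$ into simultaneous triangular form. Each diagonal position gives an element $\sigma\in X^*(T)\otimes\Q$ such that the entry of $U_\mu$ at that position has $q$-adic valuation $\gen{\sigma,\mu}$. We call the multiset of these $\sigma$ the \emph{slopes} of $V(\chi)$.

Over $\Q$ the analogous numbers are the slopes of $U_p$ near the boundary of weight space. They are the subject of a question of Coleman and Mazur \cite{CM}, and Liu, Wan and Xiao \cite{LWX} showed for definite quaternion algebras that they become uniformly distributed. We treat the same problem over a function field: how are the slopes distributed when $n\to\infty$?

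Let $K$ be a global function field with a place $\wp$ such that $K_\wp=F$, and let $\A$ be its ring of adeles. Fix a \emph{tame level}, that is, a compact open subgroup $\cK$ of $G(\A^\wp)$. Let $\cS$ be the space of smooth cusp forms on $G(K)\backslash G(\A)/\cK$, and fix a norm $|\cdot|$ on $X^*(T)\otimes\Q$. The following theorem, proved in Section \ref{s:conc}, answers the question.

\begin{theorem-a}
Let $G$ be semisimple of rank $r$. There are constants $C,c>0$ such that for every $n\geq1$, every regular $\chi$ of depth $n$ and every $\varepsilon>0$ one has
\begin{align*}
\#\{\textrm{slopes }\sigma\textrm{ of }\cS(\chi):\ |\sigma-\rho|\geq\varepsilon\}\leq C\,n^r q^{nd}e^{-cn\varepsilon^2}.
\end{align*}
If $\cK$ is small enough, then $\dim\cS(\chi)\geq q^{nd}$ for all such $\chi$, and so the distribution of the slopes converges to the point mass at $\rho$ as $n\to\infty$.
\end{theorem-a}

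For the simplest level over $k(t)$ we can compute every slope. Assume that the derived group of $G$ is simply connected; this includes $G=\GL_m$. Let $\cH$ be the space of automorphic forms for $G$ over $k(t)$ which are unramified outside $0$ and $\infty$ and are harmonic cochains on the building at $\infty$ (see Section \ref{s:exact}). For $\GL_2$ these are the automorphic forms of Drinfeld type whose level is a power of $t$. Denote by $s(i)$ the sum of the digits of $i$ in base $p$, and consider the multiset
\begin{align*}
\Sigma_n=\Big\{\sum_{\alpha\in\Phi^+}\frac{s(i_\alpha)}{an(p-1)}\,\alpha:\ 0\leq i_\alpha<q^n\Big\}.
\end{align*}
It has $q^{nd}$ elements. It lies in the polytope $\Pi=\sum_{\alpha\in\Phi^+}[0,1]\,\alpha$, whose center is $\rho$.

\begin{theorem-b}
For every regular $\chi$ of depth $n$, the multiset of slopes of $\cH(\chi)$ is $\Sigma_n$. The slopes in the relative interior of $\Pi$ occur with their full multiplicity in the subspace of cusp forms.
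\end{theorem-b}

We prove Theorem B in Section \ref{s:exact}. For $\GL_2$ it says that the slopes of $U_t$ are the numbers $s(i)/(an(p-1))$ with $0\leq i<q^n$, which are also the $q^n$-adic valuations of the Gauss sums over $\F_{q^n}$. In general the slopes of $\cH(\chi)$ obey a central limit theorem, so the scale $n^{-1/2}$ in Theorem A cannot be improved. Moreover, as soon as regular characters exist, every rational interior point of $\Pi$ is the slope of a cusp form (Corollary \ref{clt}).

Let us compare this with earlier work. Buzzard and Kilford \cite{BK} computed all slopes near the boundary of weight space for $p=2$ and tame level one. Liu, Wan and Xiao \cite{LWX} handled all $p$, by proving a Hodge bound and showing that the Newton polygon touches it, as had been done for Artin-Schreier-Witt towers in \cite{DWX}. Ren and Zhao \cite{RZ} extended this to Hilbert modular forms at a totally split prime. For definite unitary groups of higher rank, Ye \cite{Ye} proved upper and lower bounds, which do not meet. Over function fields, V.~Lafforgue \cite{La} and Drinfeld and Kedlaya \cite{DK} bounded the $p$-adic valuations of Hecke eigenvalues at unramified places. Hattori described the ordinary part for $\GL_2$ in level $\Gamma_1(t^n)$ \cite{Ha2}. There is also a theory of $t$-adic slopes of Drinfeld modular forms (see \cite{Ha1,Ha3,NR}), which concerns eigenvalues in characteristic $p$. We know of no earlier theorem or conjecture on the distribution of the $p$-adic slopes considered here, even for $\GL_2$.

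The arguments over $\Q$ use a characteristic series over the Iwasawa algebra. The group $1+tO$ is not topologically finitely generated, and no such series is available (compare the introduction of \cite{Ha1}). We work instead with a family of lattices indexed by the points $y$ of the apartment. In the lattice at $y$, the coordinate belonging to an affine root $\beta$ has weight $\beta(y)/(n(p-1))$. The character $\chi$ is compatible with these weights. To see this we expand each of its Witt components by a separate Artin-Hasse exponential and estimate all components by one weight, a technique of Kosters and Zhu \cite{KZ}. We then move $y$ along a segment in the direction $\mu$. Inside an alcove the lattice is rescaled by a diagonal matrix, and at a wall the trace map identifies the lattices on the two sides. This gives Hodge bounds, and with them Theorem A. For the space $\cH$ the maps at the walls are in addition triangular modulo the maximal ideal, and this forces the Hodge bounds to be equalities.

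Our results leave the following questions open.

\begin{problem}
Suppose that the characters $\chi\circ\alpha^\vee$ have different depths $n_\alpha\geq1$. Does Theorem B hold for the part of $\cH(\chi)$ of finite slope, with $n$ replaced by $n_\alpha$ in the coefficient of $\alpha$?
\end{problem}

\begin{problem}
For a general field $K$ and tame level $\cK$, do the rescaled slopes $\sqrt n\,(\sigma-\rho)$ of $\cS(\chi)$ have a limiting distribution? If so, how does it depend on $\cK$?
\end{problem}

\section{Artin-Hasse exponential and digit sums}\label{s:digits}

Let $\Zb$ be the valuation ring of $\Qb$ and let $\m$ be its maximal ideal. Fix a compatible system of powers $p^w$ for $w\in\Q$. We write $[z]\in\Z_q$ for the Teichm\"uller lift of $z\in k$, with the convention $[0]^0=1$. Every function $k\to\Qb$ has a unique expansion $\sum_{e=0}^{q-1}\gamma_e[z]^e$. Carrying digits gives the following rule.
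\begin{enumerate}
\item[($*$)] A product of $r$ functions of the form $[z]^{p^l}$ equals $[z]^e$, where $0\leq e\leq q-1$ and $s(e)\leq r$. One has $s(e)=r$ if and only if each $l\in\Z/a\Z$ occurs fewer than $p$ times.
\end{enumerate}
Let $E(X)=\exp(\sum_{i\geq0}X^{p^i}/p^i)\in\Z_p[[X]]$ be the Artin-Hasse exponential.

\begin{lemma}\label{split}
Let $\psi$ be a character of $\Z_q/p^m\Z_q$ with $m\geq 1$, and write $\psi([z])=\sum_e\gamma_e[z]^e$. Then
\begin{align*}
v_p(\gamma_e)\geq\frac{s(e)}{p^{m-1}(p-1)}.
\end{align*}
If $m=1$ and $\psi$ is non-trivial, then equality holds (Stickelberger's theorem).
\end{lemma}
\begin{proof}
Write $\psi(x)=\zeta^{\mathrm{Tr}(cx)}$, where $\zeta$ is a primitive $p^m$-th root of unity and $c=\sum_ip^i[c_i]$. For $0\leq i<m$ define $\pi_i\in\m$ by $E(\pi_i)=\zeta^{p^i}$. One has $v_p(\pi_i)=p^i/(p^{m-1}(p-1))$ by \cite[Lemma 2.2]{KZ}. Dwork's identity $E(X)^{\mathrm{Tr}[z]}=\prod_{l=0}^{a-1}E(X[z]^{p^l})$ (see \cite[Lemma 5.1]{KZ}) gives
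\begin{align*}
\psi([z])=\prod_{i=0}^{m-1}\prod_{l=0}^{a-1}E\big(\pi_i[c_iz]^{p^l}\big).
\end{align*}
Expanding the product and applying ($*$) proves the inequality. Let $m=1$ and $c_0\neq0$, and let $e_0,\ldots,e_{a-1}$ be the digits of $e$. By ($*$) only one term with $s(e)$ factors contributes to $\gamma_e$. Its coefficient is $\pi_0^{s(e)}[c_0]^e/\prod_le_l!$, and all other contributions have larger valuation.
\end{proof}

\begin{lemma}\label{add}
There are $b_i\in\Zb$ with $v_p(b_i)=(s(i)+s(q-i)-1)/(p-1)$ such that for all $y,z\in k$ one has
\begin{align*}
[y+z]=[y]+[z]+\sum_{i=1}^{q-1}b_i[y]^i[z]^{q-i}.
\end{align*}
\end{lemma}
\begin{proof}
Let $\psi(z)=\sum_e\gamma_e[z]^e$ be a non-trivial character of $k$. Expand both sides of $\psi(c(y+z))=\psi(cy)\psi(cz)$ as functions of $c$ and compare the coefficients of $[c]$. For $0\leq j\leq 2q-2$ the function $[c]^j$ equals $[c]$ exactly when $j\in\{1,q\}$. We get the formula with $b_i=\gamma_i\gamma_{q-i}/\gamma_1$, and Lemma \ref{split} gives the valuations.
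\end{proof}

Consider finitely many variables $z_i$ ranging over $k$. Suppose that $z_i$ has a \emph{weight} $w_i\in\Q_{\geq0}$ and a \emph{degree} $d_i\in\Z$, and extend both additively to monomials. Put $u_{i,l}=p^{w_i}[z_i]^{p^l}$ for $l\in\Z/a\Z$, and give it degree $d_i$. Let $L$ be the $\Zb$-algebra of functions generated by the $u_{i,l}$. Since
\begin{equation}\label{e:carry}
u_{i,l}^p=p^{(p-1)w_i}u_{i,l+1},
\end{equation}
a basis of $L$ is given by the functions
\begin{align*}
\xi_e=\prod_ip^{w_is(e_i)}[z_i]^{e_i},\qquad 0\leq e_i\leq q-1 .
\end{align*}
We call these the \emph{standard monomials}. They are the products of the $u_{i,l}$ with exponents less than $p$, and $\xi_e$ has degree $\sum_id_is(e_i)$. Let $L^{(D)}$ be the submodule generated by $\m L$ and by all products of the $u_{i,l}$ of degree $D$. Then $L^{(D)}L^{(D')}\subseteq L^{(D+D')}$.

\begin{proposition}[Substitution]\label{subst}
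Let $P$ be a polynomial over $k$ in the $z_i$ whose monomials all have weight $w\leq1/(p-1)$ and degree $D$. Then $p^w[P]^{p^l}\in L$ for all $l$. If $w<1/(p-1)$ or $D=0$, then $p^w[P]^{p^l}\in L^{(D)}$.
\end{proposition}
\begin{proof}
If $P=b\prod_iz_i^{r_i}$, then $p^w[P]^{p^l}=[b]^{p^l}\prod_iu_{i,l}^{r_i}$. Otherwise write $P=P'+P''$, where $P'$ and $P''$ have fewer monomials, and apply Lemma \ref{add} to their $p^l$-th powers. We find that $p^w[P]^{p^l}$ is the sum of $p^w[P']^{p^l}$, of $p^w[P'']^{p^l}$, and of $q-1$ further terms. The $i$-th of these is a product of $S=s(i)+s(q-i)\geq2$ functions of the form $p^w[P']^{p^{l'}}$ or $p^w[P'']^{p^{l'}}$, multiplied by a constant of valuation
\begin{align*}
(S-1)\Big(\frac1{p-1}-w\Big)\geq0 .
\end{align*}
By induction this term lies in $L$. It lies in $\m L$ if $w<1/(p-1)$, and in $L^{(0)}$ if $D=0$.
\end{proof}

\begin{corollary}\label{char}
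Let $\theta$ be a character of $(1+tO)/(1+t^{n+1}O)$ and let $1\leq j\leq n$. If all monomials of $P$ have weight $w=j/(n(p-1))$ and degree $0$, then $\theta(E(Pt^j))\in L^{(0)}$.
\end{corollary}
\begin{proof}
The map $(b_0,b_1,\ldots)\mapsto\prod_iE(b_it^{jp^i})$ is a homomorphism from the Witt vectors $W(k)=\Z_q$ to $1+tO$ \cite[Chapter V, \S3]{Se}. It sends $[z]$ to $E(zt^j)$. Let $m$ be minimal with $jp^m>n$. The composite of this homomorphism with $\theta$ is trivial on $p^m\Z_q$. Since $p^{m-1}\leq n/j$, Lemma \ref{split} gives $\theta(E(zt^j))=\sum_e\gamma_e[z]^e$ with $v_p(\gamma_e)\geq ws(e)$. Thus $\theta(E(Pt^j))$ is a polynomial over $\Zb$ in the functions $p^w[P]^{p^l}$, and Proposition \ref{subst} applies.
\end{proof}

\section{Lattices along the apartment}\label{s:lattices}

From now on $\chi$ is a regular character of depth $n$.

\subsection{Coordinates}
Fix a Chevalley system of root subgroups $x_\gamma$. An affine root $\beta=\gamma+j$, with $\gamma$ a root and $j\in\Z$, is the function $\beta(y)=\gen{\gamma,y}+j$ on the apartment $X_*(T)\otimes\Q$. Put $x_\beta(z)=x_\gamma(zt^j)$ for $z\in k$. The zero sets of the affine roots are the \emph{walls}, and they cut the apartment into open \emph{alcoves}.

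For a point $y$ and an integer $i\geq0$, let $G_y(i)$ be the closed subgroup generated by $T_{i+1}$ and the groups $x_\beta(k)$ with $\beta(y)>i$. This is the group $G_{y,i+}$ of Moy and Prasad \cite{MP}. Put
\begin{align*}
P_y=G_y(0),\qquad N_y=N(F)\cap P_y,\qquad J_y=T_1N_yG_y(n).
\end{align*}
We use the following standard facts. The groups $G_y(i)$ are normal in $P_y$, they are normalized by $x_\beta(k)$ if $\beta(y)=0$, and they have Iwahori decompositions. If $\beta(y)=n$, then $x_\beta(k)$ is central in $P_y/G_y(n)$. In particular $\chi$ extends to a character of $J_y$ which is trivial on $N_yG_y(n)$. All these groups are constant on alcoves. On the \emph{base alcove}, where $0<\gen{\alpha,y}<1$ for all $\alpha\in\Phi^+$, one has $N_y=N(O)$ and $J_y=J$.

Let
\begin{align*}
S_y=\{\beta=-\alpha+j:\ \alpha\in\Phi^+,\ 0<\beta(y)\leq n\}.
\end{align*}
This set has $n$ elements for each $\alpha$. Choose any order on it, and a basis $(\lambda_i)$ of $X_*(T)$. Then every $g\in P_y$ can be written as
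\begin{equation}\label{e:coord}
g=\bar n(z)\cdot\prod_{i}\prod_{j=1}^n\lambda_i\big(E(z_{ij}t^j)\big)\cdot g',\qquad \bar n(z)=\prod_{\beta\in S_y}x_\beta(z_\beta),\quad g'\in N_yG_y(n),
\end{equation}
with unique \emph{coordinates} $z_\beta,z_{ij}\in k$. We attach to each variable a \emph{type} in $X^*(T)\oplus\Z$: the type of $z_\beta$ is $\beta$, and the type of $z_{ij}$ is $j$.

\begin{lemma}\label{homog}
Let $g(c,z)$ be one of the following.
\begin{enumerate}
\item[(a)] $x_{\beta'}(c)\,\bar n(z)$, where $\beta'(y)>0$ and $c$ has type $\beta'$.
\item[(b)] $\lambda_i(E(ct^{j'}))\,\bar n(z)$, where $j'\geq1$ and $c$ has type $j'$.
\item[(c)] $x_\kappa(-c)\,\bar n(z)\,x_\kappa(c)$, where $\kappa(y)=0$ and $c$ has type $\kappa$.
\end{enumerate}
Then the coordinates of $g(c,z)$ are given by polynomials $P_\beta$ and $P_{ij}$ in $c$ and $z$, which are homogeneous of type $\beta$ and $j$ respectively.
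\end{lemma}
\begin{proof}
Regard $c$ and the $z_\beta$ as indeterminates. After adjoining a root of $t$, conjugation by $t^y$ carries $x_{\gamma+j}(z)$ to $x_\gamma(zt^{\gen{\gamma,y}+j})$. So it carries $g(c,z)$ to an element congruent to $1$ modulo a positive power of $t$. Such an element lies in the open Bruhat cell, and its three components are again congruent to $1$. Therefore the unique decomposition (\ref{e:coord}) holds with coefficients in $k[c,z]$. Now conjugate by a generic point of $T$ and multiply $t$ by a generic scalar. This multiplies each variable by the character of $T\times\mathbb G_m$ given by its type. By uniqueness it does the same to each coordinate.
\end{proof}

\subsection{The lattices}
Put
\begin{align*}
\cF_y=\{f:P_y\to\Qb:\ f(gg')=\chi(g')f(g)\textrm{ for all }g'\in J_y\}.
\end{align*}
Through $f\mapsto f(\bar n(z))$ we identify $\cF_y$ with the space of all functions of the variables $z_\beta$, $\beta\in S_y$. Its dimension is $q^{nd}$.

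Fix a cocharacter $\mu$ which is \emph{strictly dominant}, that is, $\gen{\alpha,\mu}>0$ for all $\alpha\in\Phi^+$. A variable of type $\gamma+j$ receives
\begin{equation}\label{e:weights}
\textrm{the weight }\ \frac{\gen{\gamma,y}+j}{n(p-1)}\qquad\textrm{and the degree }\ -\gen{\gamma,\mu}.
\end{equation}
Let $L_y\subset\cF_y$ be the lattice $L$ of Section \ref{s:digits} for the variables $z_\beta$. The \emph{height} of a standard monomial is its degree divided by $an(p-1)$. For each $\alpha$, read the $n$ exponents belonging to $-\alpha$ as the digits in base $q$ of an integer $i_\alpha$. This shows that the multiset of heights is
\begin{equation}\label{e:heights}
\gen{\Sigma_n,\mu}=\{\gen{\sigma,\mu}:\sigma\in\Sigma_n\}.
\end{equation}

\begin{proposition}\label{stable}
Let $g(c,z)$ be as in Lemma \ref{homog}, and let $\widetilde L$ be the lattice for the variables $c$ and $z_\beta$. Let $\xi\in L_y$ be a standard monomial of degree $D$. Then $\xi(g(c,z))\in\widetilde L$. If $\xi$ involves no $z_\beta$ with $\beta(y)=n$, then $\xi(g(c,z))\in\widetilde L^{(D)}$. In particular, left translation by $P_y$ preserves $L_y$.
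\end{proposition}
\begin{proof}
If $\xi=\prod u_{\beta,l}^{e_{\beta,l}}$, then
\begin{align*}
\xi(g(c,z))=\prod_{i,j}(\chi\circ\lambda_i)\big(E(P_{ij}t^j)\big)\cdot\prod_{\beta,l}\big(p^{w_\beta}[P_\beta]^{p^l}\big)^{e_{\beta,l}}.
\end{align*}
Weight and degree are additive functions of the type. So by Lemma \ref{homog} we can apply Corollary \ref{char} to the first product and Proposition \ref{subst} to the second. This proves the first two claims. Giving $c$ a value in $k$ maps $\widetilde L$ into $L_y$, and the left factors in (a) and (b) generate $P_y/G_y(n)$. This proves the last claim.
\end{proof}

\section{Crossing a wall}\label{s:wall}

\subsection{One wall}
Let $y$ lie on exactly one wall. Write this wall as $\kappa=0$, where $\kappa=\alpha+j$ and $\alpha\in\Phi^+$. Let $y_-$ and $y_+$ be nearby points with $\kappa(y_-)<0<\kappa(y_+)$. The definitions give
\begin{align*}
S_{y_-}&=\{-\kappa\}\cup\big(S_y\setminus\{n-\kappa\}\big),&N_{y_-}&=N_y,&J_{y_-}&=J_y\,x_{n-\kappa}(k),\\
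S_{y_+}&=S_y,&N_{y_+}&=N_y\,x_\kappa(k),&J_{y_+}&=J_y\,x_\kappa(k).
\end{align*}
We order $S_{y_+}$ like $S_y$, and we order $S_{y_-}$ by putting $-\kappa$ first and keeping the order of the other elements. Write $b=z_{-\kappa}$ and $z_*=z_{n-\kappa}$. So in passing from $y_-$ to $y_+$ we lose the variable $b$, which has weight $0$ at $y$, and we gain the variable $z_*$, which has weight $1/(p-1)$ at $y$.

Let $\cF_y^0\subset\cF_y$ consist of the functions which do not depend on $z_*$, and put $L_y^0=L_y\cap\cF_y^0$. Restriction to $P_y$ identifies $\cF_{y_+}$ with $\cF_y$. An element $f\in\cF_{y_-}$ is the same as a family of elements $f(b,\cdot)\in\cF_y^0$ indexed by $b\in k$, where $f(b,g)=f(x_{-\kappa}(b)g)$ for $g\in P_y$.

The group $x_\kappa(k)$ normalizes $N_y$ and $G_y(n)$, and its commutators with $T_1$ lie in $N_y$. Hence it normalizes $J_y$ and fixes $\chi$, and we can define operators $R_c$ on $\cF_y$ by
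\begin{align*}
(R_cf)(g)=f\big(x_\kappa(-c)\,g\,x_\kappa(c)\big),\qquad c\in k.
\end{align*}

\begin{proposition}\label{wall}
\begin{enumerate}
\item One has $L_y=\bigoplus_{c\in k}R_cL_y^0$.
\item Let $\xi\in L_y^0$ be a standard monomial of degree $D$. Then $R_c\xi=\sum_{e=0}^{q-1}[c]^e\xi^{(e)}$, where $\xi^{(e)}\in L_y$ is congruent modulo $\m L_y$ to a combination of standard monomials of degree at least $D+s(e)\gen{\alpha,\mu}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Since $\chi$ is regular, $\psi(z)=\chi(\alpha^\vee(1-zt^n))$ is a non-trivial character of $k$. Put $\cF_y^c=\psi(cz_*)\cF_y^0$. As $x_{n-\kappa}(k)$ is central modulo $G_y(n)$, this is the subspace on which right translation by $x_{n-\kappa}(z)$ acts as $\psi(cz)$. A computation in $\SL_2$ shows that
\begin{align*}
x_\kappa(-c)\,x_{n-\kappa}(z)\,x_\kappa(c)\in x_{n-\kappa}(z)\,\alpha^\vee(1-czt^n)\,N_yG_y(n).
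\end{align*}
It follows that $R_c\cF_y^0=\cF_y^c$. Both $R_c$ and its inverse $R_{-c}$ preserve $L_y$, by case (c) of Proposition \ref{stable}. Hence $R_cL_y^0=L_y\cap\cF_y^c$.

By Lemma \ref{split} one has $\psi(cz_*)=\sum_e[c]^e\gamma_e[z_*]^e$ with $v_p(\gamma_e)=s(e)/(p-1)$. The Vandermonde matrix $([c]^e)_{c,e}$ is invertible over $\Zb$. So the functions $\psi(cz_*)$ form a basis of the lattice for the single variable $z_*$. Therefore $L_y=\bigoplus_c\psi(cz_*)L_y^0=\bigoplus_c(L_y\cap\cF_y^c)$.

(2) The variable $c$ has weight $0$ and degree $-\gen{\alpha,\mu}$, and $R_c\xi\in\widetilde L^{(D)}$ by Proposition \ref{stable}. All $z_\beta$ with $\beta\in S_y$ have positive weight. So by (\ref{e:carry}) a product of the $u_{\beta,l}$ is either a standard monomial or lies in $\m L_y$. Thus, modulo $\m\widetilde L$, the function $R_c\xi$ is a combination of terms consisting of $r\geq 0$ factors $[c]^{p^l}$ and a standard monomial of degree $D+r\gen{\alpha,\mu}$. By ($*$), such a term contributes to $\xi^{(e)}$ only if $r\geq s(e)$.
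\end{proof}

\subsection{Factoring $U_\mu$}
Let $Y$ be a set with a right action of $G(F)$. Let $V$ be a space of functions $Y\to\Qb$ which is stable under the action $(g\varphi)(\eta)=\varphi(\eta g)$. For $y$ in an alcove, let $V_y$ be the subspace on which $J_y$ acts through $\chi$. For $\varphi\in V_y$ and $\eta\in Y$ define $\varphi_\eta\in\cF_y$ by $\varphi_\eta(g)=\varphi(\eta g)$.

At a wall as above, the operator $\Theta=\sum_{c\in k}x_\kappa(c)$ maps $V_{y_-}$ to $V_{y_+}$. For $\varphi\in V_{y_-}$ one has the identity
\begin{equation}\label{e:theta}
(\Theta\varphi)_\eta=\sum_{c\in k}R_c\big(\varphi_{\eta x_\kappa(c)}(0,\cdot)\big)
\end{equation}
in $\cF_y$, because $\eta g\,x_\kappa(c)=\eta x_\kappa(c)\cdot x_\kappa(-c)\,g\,x_\kappa(c)$.

Let $\mu$ be any dominant cocharacter. Choose $y_0$ in the base alcove such that no point of the line $y_0+\Q\mu$ lies on two walls. Let $y_1,\ldots,y_\nu$ be the successive points where the segment from $y_0$ to $y_{\nu+1}=y_0+\mu$ meets a wall, and let $\Theta_1,\ldots,\Theta_\nu$ be the corresponding operators.

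\begin{lemma}\label{factor}
On $V(\chi)$ one has $U_\mu=t^\mu\,\Theta_\nu\cdots\Theta_1$. Each $\Theta_i$ is injective, and $U_\mu$ maps $V(\chi)$ injectively to itself.
\end{lemma}
\begin{proof}
Conjugation by $t^{-\mu}$ carries $N_{y_0}$ and $J_{y_0}$ to $N_{y_0+\mu}$ and $J_{y_0+\mu}$. So $t^\mu$ maps $V_{y_0+\mu}$ bijectively to $V(\chi)$, and $t^{-\mu}U_\mu$ is the sum over $N_{y_0+\mu}/N_{y_0}$. This sum is $\Theta_\nu\cdots\Theta_1$. Injectivity follows from (\ref{e:theta}), since the sum of the spaces $R_c\cF_y^0$ is direct.
\end{proof}

Now let $\mu$ be strictly dominant again, and write $y_{i+1}=y_i+\omega_i\mu$. Then $\omega_i>0$ and $\sum_i\omega_i=1$. We order the affine roots $-\alpha+j$ by the time at which they vanish on the line $y_0+\Q\mu$. This order agrees with our convention at every wall, and it is preserved by translation by $\mu$.

For $0\leq i\leq\nu$ write $V_i$, $\cF_i$ and $P_i$ for $V_y$, $\cF_y$ and $P_y$, where $y$ lies strictly between $y_i$ and $y_{i+1}$. For $y$ in the closed segment $[y_i,y_{i+1}]$, let $L_i(y)\subset\cF_i$ be the lattice defined by the weights (\ref{e:weights}) at $y$. At a wall one has
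\begin{equation}\label{e:sides}
L_i(y_i)=L_{y_i},\qquad L_{i-1}(y_i)=\{f:\ f(b,\cdot)\in L_{y_i}^0\textrm{ for all }b\in k\}.
\end{equation}
Write $\xi_e(y)$ for the standard monomials of $L_i(y)$. By (\ref{e:weights}), their change along the segment is
\begin{equation}\label{e:diag}
\xi_e(y_i)=q^{\,\omega_i\cdot\mathrm{height}(\xi_e)}\,\xi_e(y_{i+1}).
\end{equation}
Finally, conjugation by $t^{-\mu}$ only renames the variables. It matches the standard monomials of $L_0(y_0)$ with those of $L_\nu(y_{\nu+1})$, and it preserves their degrees.

\section{Upper and lower bounds on the slopes}\label{s:bounds}

We keep the notation of Section \ref{s:wall}. In this section we assume that there are $h$ orbits of $P_{y_0}$ on $Y$ outside of which every $G_{y_0}(n)$-invariant element of $V$ vanishes. Since $G(F)$ permutes the alcoves transitively, the same then holds for every alcove, with the same number $h$. In particular $\dim V(\chi)\leq hq^{nd}$.

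Consider the union of $h$ copies of the multiset $\gen{\Sigma_n,\mu}$. Let $H^-_m$ be the sum of its $m$ smallest elements, and let $H^+_m$ be the sum of its $m$ largest elements.

\begin{proposition}[Hodge bounds]\label{hodge}
For any $m$ members $\sigma_1,\ldots,\sigma_m$ of the multiset of slopes of $V(\chi)$ one has
\begin{align*}
H_m^-\leq\gen{\sigma_1+\cdots+\sigma_m,\mu}\leq H^+_m .
\end{align*}
\end{proposition}
\begin{proof}
For $y\in[y_i,y_{i+1}]$ put
\begin{align*}
\Lambda_i(y)=\{\varphi\in V_i:\ \varphi_\eta\in L_i(y)\textrm{ for all }\eta\in Y\}.
\end{align*}
By Proposition \ref{stable}, left translation by $P_i$ preserves $L_i(y)$ for $y$ in the open segment. The valuations of its matrix entries are affine functions of $y$, so this also holds at the end points. Hence it suffices to test one $\eta$ in each of the $h$ orbits. This embeds $V_i$ in $\cF_i^h$ in such a way that $\Lambda_i(y)=V_i\cap L_i(y)^h$. This module is a direct summand of $L_i(y)^h$, and so
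\begin{align*}
\textstyle\bigwedge^m\Lambda_i(y)=\bigwedge^mV_i\cap\bigwedge^m\big(L_i(y)^h\big).
\end{align*}
From (\ref{e:heights}) and (\ref{e:diag}) we now obtain
\begin{equation}\label{e:sandwich}
\textstyle q^{\omega_iH_m^+}\bigwedge^m\Lambda_i(y_{i+1})\subseteq\bigwedge^m\Lambda_i(y_i)\subseteq q^{\omega_iH_m^-}\bigwedge^m\Lambda_i(y_{i+1}).
\end{equation}

Next we claim that $\Theta_i\Lambda_{i-1}(y_i)=\Lambda_i(y_i)$. The maps in Lemma \ref{factor} form a cycle of injections between spaces of finite dimension, so $\Theta_i:V_{i-1}\to V_i$ is bijective. By (\ref{e:theta}) and Proposition \ref{wall}(1), one has $\Theta_i\varphi\in\Lambda_i(y_i)$ if and only if $\varphi_\eta(0,\cdot)\in L^0_{y_i}$ for all $\eta$. Since $\varphi_\eta(b,\cdot)=\varphi_{\eta x_{-\kappa}(b)}(0,\cdot)$, this is equivalent to $\varphi\in\Lambda_{i-1}(y_i)$ by (\ref{e:sides}). This proves the claim.

Lastly, $(t^\mu\varphi)_\eta(g)=\varphi_{\eta t^\mu}(t^{-\mu}gt^\mu)$, and hence $t^\mu\Lambda_\nu(y_{\nu+1})=\Lambda_0(y_0)$. Put $\Lambda=\bigwedge^m\Lambda_0(y_0)$. Composing the inclusions (\ref{e:sandwich}) gives
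\begin{align*}
\textstyle q^{H_m^+}\Lambda\subseteq\big(\bigwedge^mU_\mu\big)\Lambda\subseteq q^{H_m^-}\Lambda .
\end{align*}
So every eigenvalue of $\bigwedge^mU_\mu$ has $q$-adic valuation between $H_m^-$ and $H_m^+$.
\end{proof}

Put $Q(\mu)=\sum_{\alpha\in\Phi^+}\gen{\alpha,\mu}^2$.

\begin{corollary}\label{tail}
For $\varepsilon>0$, the number of slopes $\sigma$ of $V(\chi)$ with $|\gen{\sigma-\rho,\mu}|\geq\varepsilon$ is at most
\begin{align*}
2hq^{nd}\exp\big(-2an\varepsilon^2/Q(\mu)\big).
\end{align*}
\end{corollary}
\begin{proof}
If $\sigma$ is chosen uniformly from $\Sigma_n$, then
\begin{equation}\label{e:digits}
\sigma-\rho=\frac1{an}\sum_{\alpha\in\Phi^+}\sum_{l=1}^{an}\Big(\frac{e_{\alpha,l}}{p-1}-\frac12\Big)\alpha,
\end{equation}
where the digits $e_{\alpha,l}$ are independent and uniform in $\{0,\ldots,p-1\}$. Suppose that $m\geq1$ slopes of $V(\chi)$ satisfy $\gen{\sigma-\rho,\mu}\geq\varepsilon$. Then $H_m^+/m\geq\gen{\rho,\mu}+\varepsilon$ by Proposition \ref{hodge}. For $x>0$, convexity of the exponential function and Hoeffding's lemma give
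\begin{align*}
me^{x\varepsilon}\leq h\sum_{\sigma\in\Sigma_n}e^{x\gen{\sigma-\rho,\mu}}\leq hq^{nd}\exp\Big(\frac{x^2Q(\mu)}{8an}\Big).
\end{align*}
Take $x=4an\varepsilon/Q(\mu)$. The other tail is bounded in the same way with $H_m^-$.
\end{proof}

\section{Concentration of slopes}\label{s:conc}

In this section $G$ is semisimple of rank $r$. We take $Y=G(K)\backslash G(\A)/\cK$ and $V=\cS$. Two estimates are still needed. The first is Harder's theorem on the support of cusp forms \cite{Har2}. We repeat his argument in order to track the dependence on $n$.

\begin{lemma}\label{support}
The assumption of Section \ref{s:bounds} holds for $\cS$ with $h=O(n^r)$.
\end{lemma}
\begin{proof}
Let $X$ be the curve with function field $K$, and let $\mathbf O\subset\A$ be the ring of integral adeles. Put $\bK=G(\mathbf O)$, and let $\bK(D)$ be its principal congruence subgroup of level $D$. There is an effective divisor $D_0$, depending only on $\cK$, such that $\cK\cdot G_{y_0}(n)$ contains $\bK(D)$ for $D=D_0+(n+1)\wp$.

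For $\tau\in T(\A)$ and a root $\gamma$, let $\mathcal L_\gamma(\tau)$ be the line bundle on $X$ defined by $\gamma(\tau)\mathbf O\subset\A$. By reduction theory \cite{Har1} there is a constant $c_0$ such that every element of $G(K)\backslash G(\A)$ is represented by some $g=u\tau g'$ with $u\in N(\A)$, $g'\in\bK$ and $\deg\mathcal L_\alpha(\tau)\geq-c_0$ for all simple $\alpha$.

Let $N'$ be the unipotent radical of a standard parabolic subgroup. It has a filtration by normal subgroups of $N$ whose quotients are root groups on which $N$ acts trivially. Induction along this filtration gives, for any effective divisor $D'$,
\begin{equation}\label{e:h1}
\#\,N'(K)\backslash N'(\A)/\big(N'(\A)\cap g\bK(D')g^{-1}\big)\leq\prod_{\gamma\textrm{ in }N'}\#H^1\big(X,\mathcal L_\gamma(\tau)(-D')\big).
\end{equation}

Suppose that $\deg\mathcal L_\alpha(\tau)>\deg D+c_1$ for some simple $\alpha$, where $c_1$ is a large constant. Take $D'=D$ and the maximal parabolic subgroup attached to $\alpha$. Every root in $N'$ involves $\alpha$, so all the groups $H^1$ in (\ref{e:h1}) vanish. For a $\bK(D)$-invariant $\varphi\in\cS$, the function $u'\mapsto\varphi(u'g)$ is then constant on $N'(\A)$. As $\varphi$ is cuspidal, we get $\varphi(g)=0$.

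So on the support of $\varphi$ one has $-c_0\leq\deg\mathcal L_\alpha(\tau)\leq\deg D+c_1$ for all simple $\alpha$. Modulo $T(K)T(\mathbf O)$ there are $O(n^r)$ such $\tau$. By (\ref{e:h1}) with $N'=N$, $D'=0$ and $g=\tau$, each of them accounts for a bounded number of elements of $G(K)\backslash G(\A)/\bK$. Each of these double cosets meets a bounded number of $P_{y_0}$-orbits on $Y$.
\end{proof}

\begin{lemma}\label{many}
If $\cK$ is small enough, then $\dim\cS(\chi)\geq q^{nd}$ for all $n$ and $\chi$.
\end{lemma}
\begin{proof}
We use Poincar\'e series. Choose a place $\wp'\neq\wp$ and a matrix coefficient $f'$ of a supercuspidal representation of $G(K_{\wp'})$, for instance of depth zero, with $f'(1)=1$. It has compact support. Since $G(K)$ is discrete in $G(\A)$, there is a compact open subgroup $\cK'\subset G(\A^{\wp,\wp'})$ such that
\begin{align*}
G(K)\cap\big(P_{y_0}\times\mathrm{supp}(f')\times\cK'\big)=\{1\}.
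\end{align*}
Let $\cK$ be any tame level under which $f'\otimes1_{\cK'}$ is right invariant. Extend $f\in\cF_{y_0}$ by zero to $G(F)$ and put
\begin{align*}
\varphi(g)=\sum_{g_0\in G(K)}(f\otimes f'\otimes1_{\cK'})(g_0g).
\end{align*}
This function is cuspidal because $f'$ is, so it lies in $\cS(\chi)$. Its restriction to $P_{y_0}$ is $f$. Hence $\cF_{y_0}$ embeds in $\cS(\chi)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem A}]
Choose strictly dominant $\mu_1,\ldots,\mu_r$ which span $X_*(T)\otimes\Q$. There is a constant $c'>0$ such that $|\sigma-\rho|\geq\varepsilon$ implies $|\gen{\sigma-\rho,\mu_i}|\geq c'\varepsilon$ for some $i$. The first statement now follows from Corollary \ref{tail} and Lemma \ref{support}. The second follows from the first and Lemma \ref{many}.
\end{proof}

\section{Exact slopes over the projective line}\label{s:exact}

In this section $K=k(t)$, and the derived group $G'$ of $G$ is simply connected. We first identify $\cH(\chi)$ with a single copy of $\cF_{y_0}$. Then we show that the maps $\Theta_i$ are triangular modulo $\m$.

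Let $\cC$ be the set of alcoves of the Bruhat-Tits building of $G'(K_\infty)$, and put $\Gamma=G(k[t,t^{-1}])$. We define $\cH$ as the space of functions $\varphi$ on $Y=\Gamma\backslash(\cC\times G(F))$ which are right invariant under some open subgroup of $G(F)$ and are \emph{harmonic}:
\begin{align*}
\sum_{C\supset\Delta}\varphi(C,g)=0\quad\textrm{for every panel }\Delta\textrm{ and every }g\in G(F).
\end{align*}
By strong approximation, $Y$ is the quotient of $G(K)\backslash G(\A)$ by the stabilizer of an alcove at $\infty$ and by the integral points at all places other than $0$ and $\infty$. Harmonicity says that the standard generators of the Iwahori-Hecke algebra of $G'(K_\infty)$ act by $-1$. So a non-zero $\varphi$ generates the Steinberg representation of $G'(K_\infty)$ \cite{Bo}.

The buildings at $0$ and $\infty$ form a twin building for the group $\Gamma'=G'(k[t,t^{-1}])$ (see \cite{Ti} and \cite[Chapters 5 and 8]{AB}). We need the following properties. An alcove $C$ at $\infty$ and an alcove $A$ at $0$ have a codistance in the affine Weyl group, and they are called opposite if it is $1$. Opposition is preserved by $\Gamma$. When $C$ runs through the alcoves containing a panel with reflection $w_1$, the codistance to $A$ takes two values $w$ and $w_1w$, and the longer one is taken exactly once. The group $\Gamma'$ is transitive on opposite pairs. For $y$ in an alcove $A_y$ of the apartment, let $C_y\in\cC$ be the alcove in the apartment of $T$ which is fixed by all $x_\beta(k)$ with $\beta(y)<0$. Then $C_y$ is opposite to $A_y$, and the stabilizer of this pair in $\Gamma'$ is $(T\cap G')(k)$.

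The next lemma is the analogue for twin buildings of the usual basis of the Steinberg module. For trees it is close to Teitelbaum's description of harmonic cocycles by their values on stable edges \cite{Te}.

\begin{lemma}\label{model}
Let $y$ lie in an alcove. The map $\varphi\mapsto\varphi(C_y,\cdot)|_{P_y}$ is an isomorphism $\cH_y\to\cF_y$.
\end{lemma}
\begin{proof}
Fix an alcove $A$ at $0$. We claim that any function $f$ on the alcoves opposite to $A$ has a unique harmonic extension to $\cC$, given at an alcove $C$ of codistance $w$ by
\begin{align*}
f(C)=(-1)^{\mathrm{length}(w)}\sum_{C'\textrm{ at Weyl distance }w\textrm{ from }C}f(C').
\end{align*}
Consider a panel with reflection $w_1$. Let $C$ be its alcove of longest codistance $w$, and let $C_1,\ldots,C_q$ be its other alcoves. The set of alcoves at distance $w$ from $C$ is the disjoint union of the sets of alcoves at distance $w_1w$ from the $C_i$. Every alcove which is not opposite to $A$ occurs as such a $C$. Induction on the length of $w$ now shows that all $C'$ in the sum are opposite to $A$, and that a harmonic extension must be given by the formula. The disjoint union also shows that the formula defines a harmonic function. This proves the claim.

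So a harmonic function on $Y$ is the same as a $\Gamma$-invariant function on the set of pairs $(C,g)$ with $C$ opposite to $gA_y$. We show that each $\Gamma$-orbit in this set contains exactly one pair $(C_y,g)$ with $g\in P_y$. One has $F^*=k[t,t^{-1}]^*\times(1+tO)$, and $T\to G/G'$ splits. So after acting by $T(k[t,t^{-1}])$ we may assume that $g\in G'(F)T_1$. After acting by $\Gamma'$ we may assume that $C=C_y$ and $gA_y=A_y$. Then $g\in(T\cap G')(k)P_y$, and we can remove the first factor. For uniqueness, an element of $\Gamma\cap P_y$ which fixes $C_y$ has trivial image in $(G/G')(F)$. It therefore lies in $(T\cap G')(k)\cap P_y=\{1\}$.

Thus harmonic functions on $Y$ correspond bijectively to functions on $P_y$. The bijection commutes with right translation by $P_y$, and the lemma follows.
\end{proof}

We use Lemma \ref{model} to regard $\Theta_i$ as a map $\cF_{i-1}\to\cF_i$.

\begin{proposition}\label{triangular}
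The map $\Theta_i$ is an isomorphism from $L_{i-1}(y_i)$ onto $L_i(y_i)$. Modulo $\m$, it sends a standard monomial of degree $D$ to a combination of standard monomials of degree at least $D$.
\end{proposition}
\begin{proof}
Put $y=y_i$ and use the notation of Section \ref{s:wall}. The alcoves $C_-=C_{y_-}$ and $C_+=C_{y_+}$ share a panel. The groups $x_\kappa(k)$ and $x_{-\kappa}(k)$ lie in $\Gamma$, and they act on the alcoves of this panel as the upper and lower unipotent subgroups of $\SL_2(k)$ act on $\mathbb P^1(k)$. Here $x_\kappa(k)$ fixes $C_-$ and $x_{-\kappa}(k)$ fixes $C_+$. So the alcoves of the panel are $C_+$ and the $x_{-\kappa}(-b)C_-$ with $b\in k$, and
\begin{align*}
x_\kappa(-c)C_+=x_{-\kappa}(-1/c)C_-\qquad\textrm{for }c\neq0.
\end{align*}
If $\varphi$ corresponds to $f\in\cF_{i-1}$, then $\varphi(x_{-\kappa}(-b)C_-,g)=f(b,g)$ for $g\in P_y$. Apply (\ref{e:theta}) with $\eta=(C_+,1)$, and use harmonicity for the term $c=0$. This gives
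\begin{equation}\label{e:explicit}
\Theta_if=\sum_{c\in k^*}R_c\big(f(1/c,\cdot)\big)-\sum_{b\in k}f(b,\cdot).
\end{equation}
Replacing $f(0,\cdot)$ by $-\sum_bf(b,\cdot)$ is an invertible operation over $\Z$. So the first claim follows from (\ref{e:sides}) and Proposition \ref{wall}(1).

A standard monomial of $L_{i-1}(y_i)$ of degree $D$ has the form $f=[b]^j\xi$, where $\xi\in L_y^0$ is a standard monomial of degree $D-s(j)\gen{\alpha,\mu}$. In the notation of Proposition \ref{wall}(2) one has $\xi=R_0\xi=\xi^{(0)}$, and (\ref{e:explicit}) becomes
\begin{align*}
\Theta_if=\sum_{e=0}^{q-1}\Big(\sum_{c\in k^*}[c]^{e-j}\Big)\xi^{(e)}-\Big(\sum_{b\in k}[b]^j\Big)\xi^{(0)}
=\begin{cases}(q-1)\,\xi^{(j)}&\textrm{if }j>0,\\ (q-1)\,\xi^{(q-1)}-\xi^{(0)}&\textrm{if }j=0.\end{cases}
\end{align*}
Note that for $j=q-1$ the two contributions of $\xi^{(0)}$ cancel. Only terms $\xi^{(e)}$ with $s(e)\geq s(j)$ occur, so the second claim follows from Proposition \ref{wall}(2).
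\end{proof}

\begin{proposition}\label{cusp}
Let $\cH^{\mathrm{cusp}}\subset\cH$ be the subspace of cusp forms. All slopes of $\cH(\chi)/\cH^{\mathrm{cusp}}(\chi)$ lie on the relative boundary of $\Pi$.
\end{proposition}
\begin{proof}
The constant terms along the standard maximal parabolic subgroups are $G(F)$-equivariant, and their common kernel is $\cH^{\mathrm{cusp}}$. So it suffices to consider a simultaneous eigenvector of the $U_\mu$, with non-zero eigenvalues $\theta(\mu)$ and slope $\sigma$, in the space $W$ of constant terms along one such subgroup $MN'$.

Let $\lambda\neq0$ be a dominant cocharacter of $G'$ which is central in $M$. We compute the action of $\lambda(t)$ on $W$ by left translation, one place at a time. At $\infty$ it is the scalar $q^{\gen{2\rho,\lambda}}$, because the center of the Levi subgroup acts on the Jacquet module of the Steinberg representation by the modulus character. At the places other than $0$ and $\infty$ it is trivial, by the Iwasawa decomposition. The global element $\lambda(t)\in M(K)$ acts trivially. So at $0$ the action is $q^{-\gen{2\rho,\lambda}}$. Hence $W$ embeds in the normalized parabolic induction of a smooth representation of $M(F)$ on which $t^\lambda$ acts by $q^{-\gen{\rho,\lambda}}$.

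An $N(O)$-invariant vector with trivial image in the $N(F)$-coinvariants is killed by some $U_\mu$. So our eigenvector has a non-zero image in the normalized Jacquet module of $W$, and $t^\mu$ acts on this image by $q^{-\gen{\rho,\mu}}\theta(\mu)$. This scalar has valuation $\gen{\sigma-\rho,\mu}$. By the geometric lemma \cite[2.12]{BZ}, this Jacquet module has a finite filtration such that on each graded piece $t^{w\lambda}$ acts by $q^{-\gen{\rho,\lambda}}$, for some $w$ in the Weyl group. It follows that for some $w$
\begin{align*}
\gen{\sigma-\rho,w\lambda}=-\gen{\rho,\lambda}=-\frac12\sum_{\alpha\in\Phi^+}|\gen{\alpha,w\lambda}|.
\end{align*}
The right side is the minimum of the non-constant function $\gen{\cdot,w\lambda}$ on $\Pi-\rho$. So $\sigma$ is not in the relative interior of $\Pi$. That $\sigma$ lies in $\Pi$ is a consequence of the first statement of Theorem B, whose proof below does not use this proposition.
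\end{proof}

\begin{proof}[{\bf Proof of Theorem B}]
Let $\mu$ be strictly dominant. One has $t^\mu\in\Gamma$ and $t^{-\mu}C_{y_0}=C_{y_0+\mu}$. Hence $(t^\mu\varphi)(C_{y_0},g)=\varphi(C_{y_0+\mu},t^{-\mu}gt^\mu)$, so that $t^\mu:\cF_\nu\to\cF_0$ only renames the variables. By Lemma \ref{factor}, the matrix of $U_\mu$ on $\cH(\chi)$ is
\begin{align*}
D_\nu W_\nu D_{\nu-1}\cdots W_1D_0,
\end{align*}
where all bases consist of standard monomials sorted by degree. Here $D_i$ is the diagonal matrix given by (\ref{e:diag}), and $W_i$ is the matrix of $\Theta_i$. By Proposition \ref{triangular}, $W_i$ is invertible over $\Zb$ and block triangular modulo $\m$, with one block for each degree.

We now argue with principal minors, as in \cite[Lemma 5]{BC}. Define $H_m^-$ as in Section \ref{s:bounds}, with $h=1$. The matrix $q^{-\omega_iH_m^-}\bigwedge^mD_i$ is integral, and so
\begin{equation}\label{e:trace}
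\textstyle v_q\big(\mathrm{Tr}\bigwedge^mU_\mu\big)\geq H_m^-\qquad\textrm{for all }m.
\end{equation}
Suppose that $m$ is the number of standard monomials of degree at most $D$, for some $D$. Then $q^{-\omega_iH_m^-}\bigwedge^mD_i$ reduces modulo $\m$ to the projection onto the wedge product of these $m$ monomials. The diagonal entry of $\bigwedge^mW_i$ at this wedge product is the leading $m\times m$ minor of $W_i$. This minor is a unit, because $W_i$ is invertible and block triangular modulo $\m$. So equality holds in (\ref{e:trace}) for these $m$.

These values of $m$ give all vertices of the convex polygon through the points $(m,H_m^-)$. Hence that polygon is the $q$-adic Newton polygon of $\det(1-XU_\mu)$. In other words,
\begin{align*}
\prod_{\textrm{slopes }\sigma}\big(X-\gen{\sigma,\mu}\big)=\prod_{\sigma\in\Sigma_n}\big(X-\gen{\sigma,\mu}\big).
\end{align*}
The strictly dominant cocharacters are Zariski dense in $X_*(T)\otimes\Q$, so this is an identity of polynomials in $X$ and $\mu$. By unique factorization the multiset of slopes is $\Sigma_n$. The statement on cusp forms follows from Proposition \ref{cusp}.
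\end{proof}

Whether regular characters of depth $n$ exist depends only on $G$ and $q$, since regularity is a condition on the restriction to $T_n/T_{n+1}\cong X_*(T)\otimes k$. They exist for all large $q$. For $\GL_m$ they exist exactly when $q\geq m$, and so for $\GL_2$ they always do.

\begin{corollary}\label{clt}
Assume that regular characters exist.
\begin{enumerate}
\item Let $\sigma$ be chosen uniformly among the slopes of $\cH^{\mathrm{cusp}}(\chi)$. As $n\to\infty$, the vector $\sqrt{an}\,(\sigma-\rho)$ converges in distribution to the centered Gaussian whose pairing with any cocharacter $\mu$ has variance
\begin{align*}
\frac{p+1}{12(p-1)}\,Q(\mu).
\end{align*}
\item Every rational point in the relative interior of $\Pi$ is a slope of $\cH^{\mathrm{cusp}}(\chi)$ for some $\chi$.
\end{enumerate}
\end{corollary}
\begin{proof}
An element of $\Sigma_n$ on the boundary of $\Pi$ has $i_\alpha\in\{0,q^n-1\}$ for some $\alpha$, so these elements form a proportion at most $2dq^{-n}$. A uniform digit has variance $(p^2-1)/12$. Now (1) follows from Theorem B and the central limit theorem applied to (\ref{e:digits}).

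For (2), write the point as $\sum_\alpha c_\alpha\alpha$ with $c_\alpha\in[0,1]\cap\Q$, and choose $n$ such that all $nc_\alpha$ are integers. Every integer between $0$ and $an(p-1)$ is the digit sum of some $i<q^n$. So the point lies in $\Sigma_n$, and Theorem B applies.
\end{proof}

\begin{example}
Let $G=\GL_2$ and $q=2$, and let the nebentypus be primitive modulo $t^{n+1}$. Then $U_t$ has the slope $j/n$ with multiplicity $\binom nj$ for $0\leq j\leq n$. For $n=3$ the slopes are $0,\frac13,\frac13,\frac13,\frac23,\frac23,\frac23,1$. In the parallel situation over $\Q$, with $p=2$ and tame level one, the slopes form an arithmetic progression and each occurs once \cite{BK}.
\end{example}

\end{document}
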